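\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\ty}[1]{\mathsf{#1}}
\DeclareMathOperator{\tri}{\mathfrak{tri}}
\DeclareMathOperator{\der}{\mathfrak{der}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tri}{Tri}
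\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Simple Lie algebras with $A_4$-action]{Simple Lie algebras with
$A_4$-action and twists of structurable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elduque and Okubo coordinatized the Lie algebras with an action of $A_4$ or
$S_4$ by two classes of algebras, in general nonunital. It is shown that
structurable algebras suffice for the simple Lie algebras attached to
algebraic groups, over any field of characteristic $\ne2$, with exactly two
kinds of exceptions, both of type $\ty D_4$.

Over an algebraically closed field, the coordinate algebra is a twist of a
structurable algebra or of one algebra of dimension $6$. This determines the
finite dimensional simple algebras of both classes in characteristic $0$, and
the actions of $A_4$ and $S_4$ on the exceptional Lie algebras.
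\end{abstract}

\maketitle

\section*{Introduction}

Structurable algebras were introduced by Allison \cite{All78}, and the simple
ones were classified by Allison and Smirnov \cite{All78,Smi90}. Allison and
Faulkner \cite{AF93} attached to such an algebra $B$ a
$\bZ_2\times\bZ_2$-graded Lie algebra $\frg(B)$, whose three components of
nonzero degree are copies of $B$. Elduque and Okubo \cite{EO07} found a
decomposition of the same shape in any Lie algebra on which $A_4$ or $S_4$
acts. The place of $B$ is then taken by a \emph{normal symmetric triality
algebra} (STA) or a \emph{normal Lie related triple algebra} (LRTA), and an
LRTA has a unit exactly when it is structurable. Their theorems do not say
which nonunital simple algebras exist, or whether these give any new graded
simple Lie algebras.

Part of the answer is known over the complex numbers. Vinberg \cite{Vin05}
studied the short $\mathrm{SO}_3$-subgroups of compact simple groups, which
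correspond to structurable algebras, and Minchenko \cite{Min07} related them
to the Klein four-groups whose involutions are conjugate. All Klein
four-groups of automorphisms of compact simple Lie algebras are listed by
Huang and Yu \cite{HY13}. A four-group does not determine the action of $A_4$
or $S_4$, however. Knibbeler, Lombardo and Oelen \cite{KLO22} classified these
actions on $\ty G_2$. They point out that character theory handles the
classical algebras, and that the embedding problem for polyhedral groups is
unsolved for the exceptional ones. Frey and Rudelius \cite{FR20} have given
lists for $\ty E_8$, based on a conjectural correspondence with superconformal
field theories.

Three results are proved here. Let $\frg$ be the simple Lie algebra attached
to an absolutely simple algebraic group $G$, let $A_4$ or $S_4$ act faithfully
on $G$, and let $A$ be the coordinate algebra.

First, \emph{over an arbitrary field, $\frg$ is isomorphic as a graded algebra
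to $\frg(B)$ for a structurable algebra $B$}, with two kinds of exceptions
(Theorem \ref{th:main}). In both, the type is $\ty D_4$ and the elements of
order $3$ are outer. One kind, with $\dim A=6$, persists over the algebraic
closure. The other, with $\dim A=8$, is arithmetic. In characteristic $\ne3$
this decides the question for every central simple Lie algebra, and it shows
that an adjoint group has a rational subgroup $A_4$ only if it has a rational
subgroup $S_4$. For inner actions on complex or compact algebras, this first
result should be credited to \cite{Vin05,Min07,HY13}.

Second, \emph{over an algebraically closed field, $A$ itself is a twist of a
structurable algebra, or of one algebra of dimension $6$} (Theorem
\ref{th:twist}). This extends the theorem that symmetric composition algebras
over such fields are Petersson twists of Hurwitz algebras (see
\cite[\S34]{KMRT98}). It leads to a description of all simple STA's and LRTA's
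in characteristic $0$ (Corollary \ref{co:simple}).

Third, over an algebraically closed field of characteristic $\ne3$, the
algebras $\ty G_2,\ty F_4,\ty E_6,\ty E_7,\ty E_8$ have $1,4,6,12,7$ faithful
actions of $A_4$ and $2,8,21,32,22$ faithful actions of $S_4$, up to conjugacy
(Theorem \ref{th:count}). The simple Lie algebras of characteristic $3$ that
do not come from algebraic groups are not treated.

Section 1 reduces the first two results to finding certain triples of
elements, called frames. Sections 2, 3 and 4 deal in turn with the classical
series, the exceptional types and $\ty D_4$. Section 5 collects the main
theorems, and Section 6 counts the actions.

\smallskip

\emph{All algebras are finite dimensional over a field $F$ of characteristic
$\ne2$, with separable closure $F_s$ and absolute Galois group $\calG$.}

\section{Frames and structurable algebras}

Let $\Gamma$ be $A_4$ or $S_4$. Put $\varphi=(123)$, $\tau=(12)$,
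$v_0=(12)(34)$ and $v_i=\varphi^iv_0\varphi^{-i}$, with indices modulo $3$.
Then $\Gamma=V\rtimes\Sigma$, where $V=\{1,v_0,v_1,v_2\}$ and $\Sigma$ is
$\langle\varphi\rangle$ or $\langle\varphi,\tau\rangle$. An action of $\Gamma$
on a Lie algebra gives a grading
\[
\frg=\frt\oplus\frg_0\oplus\frg_1\oplus\frg_2,
\]
in which $\frt\oplus\frg_i$ is the fixed algebra of $v_i$. The coordinate STA
of \cite{EO07} is $A=\frg_0$, with $\iota_i(x)=\varphi^i(x)$ and
\[
[\iota_i(x),\iota_{i+1}(y)]=\iota_{i+2}(x*y).
\]
If $\Gamma=S_4$, the formulas $\tau\iota_i(x)=-\iota_{-i}(\bar x)$ and
$x\cdot y=\overline{x*y}$ define the involution and the product of the
coordinate LRTA.

Suppose that $\frg$ is simple and the action is faithful. Then the $\frg_i$
generate $\frg$ and $\frt$ acts faithfully on their sum, so $\frg$ is the
algebra $\frg(A)$ of \cite[Theorems 1.14 and 2.6]{EO07}. Also $A*A\ne0$, since
otherwise $\frg_0+[\frg_0,\frg_0]$ would be a proper ideal. Hence $A$ is simple
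\cite[Theorem 1.16]{EO07}, and its product determines the bracket of $\frg$.
Two faithful actions on $\frg$ are therefore conjugate in $\Aut\frg$ if and
only if their coordinate algebras are isomorphic.

A \emph{frame} is a triple of elements $e_i\in\frg_i$ such that
\[
[e_i,e_{i+1}]=e_{i+2},\qquad (\ad e_i)^2=-1\ \text{on $\frg_j$ for $j\ne i$.}
\]
For $e_i=\iota_i(a_i)$, these conditions read
\begin{equation}\label{eq:frame}
a_i*a_{i+1}=a_{i+2},\qquad (a_i*x)*a_i=x=a_i*(x*a_i)\quad(x\in A).
\end{equation}
The frame is \emph{invariant} if $\varphi(e_i)=e_{i+1}$ and, when
$\Gamma=S_4$, also $\tau(e_0)=-e_0$. This means that the $a_i$ are all equal,
and fixed by the involution if there is one.

Let $B$ be an LRTA with $B\cdot B=B$. Its automorphism group is the
centralizer of $S_4$ in $\Aut\frg(B)$. Given a homomorphism
$\psi:\Gamma/V=\Sigma\to\Aut(B,\bar\ )$, the map
$\gamma\mapsto\gamma\psi(\gamma)$ is a new action of $\Gamma$ on $\frg(B)$. Its
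coordinate algebra is the space $B$ with product
\[
x*y=\overline{\alpha(x)\cdot\alpha^2(y)},\qquad \alpha=\psi(\varphi),
\]
and, for $\Gamma=S_4$, involution $x\mapsto\psi(\tau)(\bar x)$. It will be
called a \emph{twist} of $B$ (compare \cite[Example 3.7]{EO07}).

The first item below is a version of the known link between structurable
algebras and $\mathfrak{so}_3$-subalgebras (see \cite{Vin05,EO08}). The
formula in it is Kaplansky's trick for composition algebras.

\begin{proposition}\label{pr:frame}
Let $\Gamma$ act faithfully on a simple Lie algebra $\frg$.
\begin{enumerate}
\item[(i)] There is a frame if and only if $\frg\cong\frg(B)$, as graded
algebras, for a structurable algebra $B$. One can take for $B$ the space $A$,
with unit $a_0$ and product $xy=(a_2*y)*(x*a_1)$.
\item[(ii)] In that case $\frg\otimes F(\sqrt{-1})$ has a nontrivial
$5$-grading, and the group $S_4$ attached to $B$ lies in the identity
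component of $\Aut\frg$.
\item[(iii)] There is an invariant frame if and only if $A$ is a twist of a
structurable algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
If $B$ is structurable, the elements $\iota_i(1)$ form a frame of $\frg(B)$,
invariant under every twisted action.

Conversely, take a frame and adjoin $\epsilon=\sqrt{-1}$ for the moment. Let
$\frg^{(\pm1)}$ be the eigenspace of $\ad e_0$ on $\frp=\frg_1\oplus\frg_2$ for
$\pm\epsilon$. By simplicity $\frt\oplus\frg_0=[\frp,\frp]$. This is the direct
sum of $\frg^{(0)}=[\frg^{(1)},\frg^{(-1)}]$ and
$\frg^{(\pm2)}=[\frg^{(\pm1)},\frg^{(\pm1)}]$, with eigenvalues $0$ and
$\pm2\epsilon$. Since $3\ne\pm1$ in $F$, comparing eigenvalues gives
$[\frg^{(n)},\frg^{(\pm1)}]\subseteq\frg^{(n\pm1)}$, where $\frg^{(\pm3)}=0$.
By the Jacobi identity we have a $\bZ$-grading. The automorphism $r_0$ which is
$\epsilon^n$ on $\frg^{(n)}$ lies in a torus of $\Aut\frg$. It is defined over
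$F$, because
\[
r_0=\ad e_0\ \text{on }\frp,\qquad
r_0=1+\tfrac12(\ad e_0)^2\ \text{on }\frt\oplus\frg_0.
\]
It interchanges $\frg_1$ and $\frg_2$, sends $(e_0,e_1,e_2)$ to
$(e_0,e_2,-e_1)$, and has square $v_0$. Define $r_1$ and $r_2$ likewise.

If an automorphism $f$ permutes the components of the grading and
$f(e_i)=\pm e_j$, then $fr_if^{-1}=r_j^{\pm1}$. In particular
$r_0r_1=r_1r_2=r_2r_0$. Call this element $\varphi'$, and put $\tau'=v_1r_0$.
Then $\varphi'(e_i)=e_{i+1}$, $\tau'(e_i)=-e_{-i}$, and
\[
\varphi'^3=r_0v_1v_2r_0=1,\qquad \tau'^2=1,\qquad
\tau'\varphi'\tau'=r_0^{-1}r_2^{-1}=\varphi'^{-1}.
\]
So $V$, $\varphi'$ and $\tau'$ define a second action $\gamma\mapsto\gamma'$
of $S_4$. Let $B=\frg_0$ be its LRTA, with maps $\iota_i'$. We have
$\bar e_0=e_0$ and
\[
\iota_2'(\overline{e_0\cdot x})=[e_0,\iota_1'(x)]
 =v_1\tau'\iota_1'(x)=\iota_2'(\bar x).
\]
Thus $e_0$ is a unit, and $B$ is structurable by \cite[Theorem 2.9]{EO07}. Its
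product is $xy=[\iota_1'(\bar y),\iota_2'(\bar x)]=[[e_2,y],[x,e_1]]$. This
proves (i) and (ii).

If the frame is invariant, then for $\gamma\in\Gamma$ the automorphism
$\psi(\gamma)=\gamma'^{-1}\gamma$ preserves each $\frg_i$ and fixes each
$e_i$. It therefore commutes with the $r_i$. So $\psi$ is a homomorphism
$\Gamma/V\to\Aut(B,\bar\ )$, and (iii) follows.
\end{proof}

The following fact about group extensions will be used several times.

\begin{lemma}\label{le:split}
Let $1\to D\to E\to\Sigma\to1$ be exact, where $D$ is a Klein four-group or a
torus over an algebraically closed field, and $1+\varphi+\varphi^2=0$ on $D$.
Then all lifts of $\varphi$ are $D$-conjugate. If they have order $3$, as they
do for the four-group, the extension splits and all splittings are
$D$-conjugate.
\end{lemma}

\begin{proof}
Since $(1-\varphi)^2=-3\varphi$, the map $1-\varphi$ is onto, which gives the
first assertion. Its kernel $D^\varphi$ is finite of odd order, is trivial for
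the four-group, and contains the cube of any lift $x$ of $\varphi$. Let $x^3=1$
and $\Sigma=S_3$. By the first assertion, some lift $y$ of $\tau$ inverts $x$,
and all such lifts form the coset $yD^\varphi$. The group
$\langle y,D^\varphi\rangle$ has order $2|D^\varphi|$. By Sylow's theorem the
coset contains involutions, and they are $D^\varphi$-conjugate.
\end{proof}

A central simple Lie algebra is \emph{of Chevalley type} if it equals
$[\Lie G,\Lie G]$ for an adjoint absolutely simple group $G$ over $F$. An action
of $\Gamma$ on it is \emph{of Chevalley type} if it comes from an action on
$G$. The latter is automatic, except for type $\ty A_2$ in characteristic $3$,
since otherwise $\frg$ and $G$ have the same automorphisms \cite{Ste61}. In
characteristic $\ne3$ they have the same automorphism group scheme, so every
form of an algebra of Chevalley type is of Chevalley type
\cite[\S3.1]{EK13}. In characteristic $0$, all central simple Lie algebras are.

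In Sections 2--4, actions on $\frg$ are faithful and of Chevalley type. Note
that $V\subseteq G$, because $V=[A_4,A_4]$ and $\Aut(G)/G$ embeds in $S_3$.
Write $C$ and $N$ for the centralizer and the normalizer of $V$ in $\Aut(G)$,
taken over $F_s$. As $2\ne0$ in $F$, the centralizer is smooth. So two actions
of $V$ that are conjugate over the algebraic closure are conjugate over $F_s$.
The property to be established is:
\begin{itemize}
\item[(P)] \emph{There is a frame over $F$. If $F$ is algebraically closed,
there is an invariant frame.}
\end{itemize}

\section{$A_4$-action on associative algebras with involution}

Let $(R,\sigma)$ be a central simple associative algebra with involution. Its
center $K$ is either $F$ or a quadratic \'etale algebra.

\begin{proposition}\label{pr:assoc}
Let $\Gamma$ act faithfully on $(R,\sigma)$. Then the graded Lie algebra
$(R,[\,,\,])$ has a frame consisting of skew elements, which can be taken
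invariant if $F$ is algebraically closed. If $R$ has degree $3$, then moreover
$e_i^2=\frac12(u_i-1)$, where $u_i$ is the involution of reduced norm $1$ with
$v_i=\Int(u_i)$.
\end{proposition}

\begin{proof}
The group $A_4$ acts trivially on $K$, hence by inner automorphisms. Write
$v_0=\Int(u_0)$ and $u_i=\varphi^i(u_0)$. There are $a,c,\eta\in K^\times$ with
\[
u_i^2=a,\qquad u_0u_1u_2=c,\qquad u_iu_{i+1}=\eta\,u_{i+1}u_i.
\]
Here $\eta^2=1$. Since $\sigma(u_i)\in Ku_i^{-1}$, also $\sigma(\eta)\eta=1$,
so $\eta=\pm1$. Squaring gives $c^2=\eta a^3$. After multiplying each $u_i$ by
$a/c$, we have $a=c=\eta$, and then $u_iu_{i+1}=u_{i+2}$. No further rescaling
preserves these values. The elements $\sigma(u_i)^{-1}$ satisfy the same
equations, so $\sigma(u_i)=u_i^{-1}=\eta u_i$. If $\Gamma=S_4$, then
$\tau(u_i)=\lambda u_{-i}$ for some $\lambda\in K^\times$. Applying $\tau$ to
$u_0u_1=u_2$ gives $\lambda=\eta$.

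If $\eta=-1$, the elements $e_i=\frac12u_i$ form an invariant frame, because
$[e_i,x]=u_ix$ whenever $x$ anticommutes with $u_i$.

Let $\eta=1$. The elements $p_i=\frac14(1+u_i-u_{i+1}-u_{i+2})$ are orthogonal
symmetric idempotents, with $\varphi(p_i)=p_{i+1}$ and
$u_i=1-2(p_{i+1}+p_{i+2})$. Write $\varphi=\Int(w)$, so that
$\sigma(w)w=\mu\in F^\times$. As $\varphi^4=\varphi$, we may replace $w$ by
$\mu^{-2}w^4$ and assume $\sigma(w)w=1$. Then $E_{ij}=w^ip_0w^{-j}$, for
$0\le i,j\le2$, are matrix units with $E_{ii}=p_i$ and
$\sigma(E_{ij})=E_{ji}$. Put
\[
e_0=E_{21}-E_{12},\qquad e_1=E_{02}-E_{20},\qquad e_2=E_{10}-E_{01}.
\]
These skew elements have the right degrees and commutators, and $e_i^2=-P$ for
$P=p_{i+1}+p_{i+2}$. The $(-1)$-eigenspace of $v_i$ is $PR(1-P)+(1-P)RP$, and
$(\ad e_i)^2=-1$ on it. So we have a frame. In degree $3$ the $p_i$ have rank
one, which gives the last assertion.

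Let $F$ be algebraically closed. Multiplying $w$ by a unitary scalar, we may
assume $w^3=1$, and then $\varphi(e_i)=e_{i+1}$. If $\Gamma=S_4$, then
$\tau(w)=\zeta w^{-1}$, with $\zeta\in K$ unitary and $\zeta^3=1$. If $\tau$ is
nontrivial on $K$, then $w=\tau^2(w)=\zeta^{-2}w$, so $\zeta=1$. If $\tau$ is
trivial on $K$, replace $w$ by $\zeta w$. In both cases $\tau(w)=w^{-1}$. Since
$\tau(p_0)=p_0$, it follows that $\tau(e_0)=-e_0$.
\end{proof}

\begin{corollary}\label{co:series}
Property \textup{(P)} holds in types $\ty A$, $\ty B$, $\ty C$ and $\ty D$,
other than $\ty D_4$.
\end{corollary}

\begin{proof}
In these types $\Aut(G)=\Aut(R,\sigma)$ for some $(R,\sigma)$
\cite[\S26]{KMRT98}, and $\frg$ is the derived algebra of the skew elements,
modulo its center. The $e_i$ are commutators, so they have images in $\frg$.
\end{proof}

\section{$A_4$-action on exceptional Lie algebras}

We begin with four gradings over $F_s$. In each of them $V$ extends to an
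action of $S_4$, so that $N=C\rtimes S_3$. The root system of $G$ is denoted by
$\Phi$, and its Weyl group by $W$.

\begin{example}\label{ex:a}\quad (A subgroup $\SL_3$)

Let $\Psi\subset\Phi$ be a subsystem of type $\ty A_2$ consisting of long
roots, $H\cong\SL_3$ the corresponding subgroup, and $T'$ its diagonal torus.
Take $V=T'[2]$, the $2$-torsion subgroup. The signed permutation matrices in
$H$ form a group $S_4$.

The root spaces for the roots that are neither in $\Psi$ nor orthogonal to
$\Psi$ span a sum of copies of the natural $H$-module and of its dual. Hence
$C^\circ$ is the centralizer of $T'$. It is a Levi subgroup $T'L$ with center
$T'$. For $\ty G_2,\ty F_4,\ty E_6,\ty E_7,\ty E_8$, the semisimple group $L$ is
trivial or of type $\ty A_2,2\ty A_2,\ty A_5,\ty E_6$, respectively. Note that
$V$ determines $H$: the roots in $\Psi$ give the six longest weights of $T'$
on $\frg$.\qed
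\end{example}

\begin{example}\label{ex:b}\quad (The Albert algebra)

Let $J$ be the Albert algebra and $\frs=\mathfrak{so}_3$. Then
$\der(J)\oplus(\frs\otimes J)$ has type $\ty E_7$, with $S_4$ acting on $\frs$
\cite[Example 3.2]{EO07}. The centralizer of $\frt=\der(J)$ is $\frs\otimes1$.
So $N$ preserves $\frs\otimes1$, and $N=S_4\times\Aut(J)$.\qed
\end{example}

\begin{example}\label{ex:c}\quad (Tensor products)

Let $S$ and $S'$ be para-Hurwitz algebras, with norms $q$ and $q'$, where
$\dim S=8$ and $\dim S'=1,2,4,8$. The algebra
\[
\frg(S,S')=\tri(S)\oplus\tri(S')\oplus\bigoplus_i(S_i\otimes S_i'),
\]
where $S_i$ and $S_i'$ are copies of $S$ and $S'$, has type
$\ty F_4,\ty E_6,\ty E_7,\ty E_8$ (\cite{Eld04}, \cite[Example 3.6]{EO07}). For
$\ty E_6$ in characteristic $3$ one takes its derived algebra. The $S_i$ are
the three $8$-dimensional modules of $\tri(S)\cong\mathfrak{so}_8$.\qed
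\end{example}

\begin{example}\label{ex:d}\quad (Smirnov's algebra)

The exchange of factors $\kappa$ is an involution of $\frg(S,S)$. Its fixed
algebra has dimension $28+3\cdot36=136$, and so has type $\ty E_7+\ty A_1$. The
ideal of type $\ty A_1$ is spanned by the three invariant symmetric tensors.
In the ideal of type $\ty E_7$ we have $\frt\cong\tri(S)$, and $\frg_i$ is the
$35$-dimensional space of traceless symmetric tensors in $S_i\otimes S_i$.\qed
\end{example}

Over the complex numbers the next lemma is contained in \cite{HY13}.

\begin{lemma}\label{le:list}
If $G$ is exceptional, the grading of $\frg\otimes F_s$ is isomorphic to one of
these.
\end{lemma}

\begin{proof}
We may work over the algebraic closure. The examples give $1,2,2,4,2$ gradings
on $\ty G_2,\ty F_4,\ty E_6,\ty E_7,\ty E_8$, distinguished by $\frt$. Since in
each example $N$ induces all automorphisms of $V$, it suffices to bound the
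number of conjugacy classes of subgroups $V$ by these numbers.

Suppose $V$ lies in a maximal torus. Then it is a plane in $X/2X$, where $X$ is
the coweight lattice, and its nonzero vectors are conjugate under $\Aut\Phi$.
For the action of $W$ modulo $2$, see \cite[Ch.~VI, \S4, Exercises]{Bou}.
\begin{itemize}
\item For $\ty G_2$ there is only one plane.
\item For $\ty F_4$ the nonzero vectors form two orbits: $3$ classes of long
coroots and $12$ classes of short coroots. The first orbit gives one plane. Two
short coroots spanning a plane of the second kind are not orthogonal, since
their sum would be long. So they generate a system $\ty A_2$, and all these are
conjugate.
\item For $\ty E_6$ and $\ty E_8$, the group $W$ induces the full orthogonal
group of a nondegenerate quadratic form on $X/2X$. The plane is totally singular
or anisotropic, and Witt's theorem leaves two orbits.
\item For $\ty E_7$, let $Q$ be the coroot lattice. The map $V\to X/Q=\bZ_2$ is
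constant on the nonzero vectors, hence zero. So $V\subseteq Q/2X$, where $W$
acts as $\mathrm{Sp}_6(2)$, with two orbits on planes.
\end{itemize}

Suppose $V$ lies in no torus. Then $v_1\notin Z^\circ$, where $Z$ is the
centralizer of $v_0$ in $G$. The group $Z$ is disconnected only for $\ty E_7$,
with $Z^\circ$ of type $\ty E_6\ty T_1$ or $\ty A_7$. In these cases
$[Z:Z^\circ]=2$, the center of $Z^\circ$ is $\ty T_1$ or $\langle v_0\rangle$,
and the other coset acts by outer automorphisms on the semisimple part and
inverts $\ty T_1$ \cite[Table 4.3.1]{GLS98}. Now
$\dim\frt=\frac12(3\dim Z-133)$ is $52$ or $28$. This determines the involution
induced by $v_1$ on $Z^\circ$, up to $Z^\circ$-conjugacy, and hence $v_1$ up to
a central factor $z$ of $Z^\circ$. In the first case $zv_1$ is
$\ty T_1$-conjugate to $v_1$. In the second, $z$ does not change $V$. So there
are at most two more classes.
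\end{proof}

To describe $N$ in the last two examples, let $\calT(S)$ be the group of
isometries of $S_0\perp S_1\perp S_2$ that permute the summands and preserve the
cubic form $q(x_0,x_1*x_2)$. The permutation map $\pi:\calT(S)\to S_3$ is split
by the cyclic shift and
$(x_0,x_1,x_2)\mapsto(\bar x_0,\bar x_2,\bar x_1)$. Its kernel $\Tri(S)$
contains $V$ as a group of sign changes, and is $\mathrm{Spin}_8$ when
$\dim S=8$ \cite[\S35]{KMRT98}.

A pair $(f,f')\in\calT(S)\times\calT(S')$ with $\pi(f)=\pi(f')$ acts on
$\frg(S,S')$, by $\operatorname{sgn}(\pi(f))\,f\otimes f'$ on the sum of the
$\frg_i$. In Example \ref{ex:c}, let $\tilde N$ be the group of these pairs,
extended by $\kappa$ if $S'=S$. In Example \ref{ex:d}, let
$\tilde N=\{(vf,f):v\in V,\ f\in\calT(S)\}$.

\begin{lemma}\label{le:N}
The map $\tilde N\to N$ is onto, with kernel $\{(v,v):v\in V\}$.
\end{lemma}

\begin{proof}
A pair in the kernel acts by the same sign on $S_i$ and $S_i'$, which gives the
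second assertion. For the first, it suffices to consider $c\in C$ preserving
the ideal $\tri(S)$ of $\frt$. The $\tri(S)$-modules $\frg_i$ are preserved by
$c$, while outer automorphisms permute their isomorphism classes nontrivially.
So $c$ is inner on $\tri(S)$. After composing with an element of $\Tri(S)$, it
is trivial there.

In Example \ref{ex:c}, Schur's lemma gives $c=1\otimes f_i'$ on $\frg_i$. The
component of $[a\otimes x,b\otimes y]$ in $\tri(S)$ is $q'(x,y)$ times a term
depending only on $a$ and $b$, so each $f_i'$ is an isometry. The bracket
$[\frg_1,\frg_2]$ then shows that $(f_i')\in\Tri(S')$. In Example \ref{ex:d},
$c$ is a scalar $\lambda_i$ on $\frg_i$. The same brackets give
$\lambda_i^2=1=\lambda_0\lambda_1\lambda_2$, so $c\in V$.
\end{proof}

Let $f\in\calT(S)$ have order $3$ and map $S_i$ to $S_{i+1}$. Then
$x\circ y=f(x)*f^2(y)$ makes $S_0$ a symmetric composition algebra $S^f$. If
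$f$ extends to a splitting $S_3\to\calT(S)$ of $\pi$, the image of $\tau$
restricts to an involution of $S^f$. Identifying $S_i$ with $S_0$ through $f^i$
shows that two splittings over $\Sigma$ are $\Tri(S)$-conjugate exactly when
the resulting algebras (with involution) are isomorphic. By Kaplansky's trick,
every symmetric composition algebra (with involution) of dimension $\dim S$
over $F_s$ arises. This is the correspondence between triality and composition
algebras studied in \cite{CEKT13}.

\begin{lemma}\label{le:idem}
A symmetric composition algebra with involution over an algebraically closed
field has a nonzero symmetric idempotent. Any nonzero idempotent has norm $1$.
\end{lemma}

\begin{proof}
The last assertion follows from $(x*y)*x=q(x)y=x*(y*x)$. The space $S^+$ of
symmetric elements is nondegenerate. It is nonzero, as it contains the squares
of skew elements. Take $x\in S^+$ with $q(x)=1$ and put $c=c(x)=q(x,x*x)$. If
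$x*x\in Fx$, a multiple of $x$ will do, so assume this never happens. Then
$\dim S^+\ge2$. From $(x*x)*(x*x)=cx-x*x$, the element $y=x+\lambda\,x*x$
satisfies
\[
y*y=\lambda(2+c\lambda)\,y\qquad\text{whenever}\qquad
c\lambda^3+3\lambda^2-1=0.
\]
We need a root with $2+c\lambda\ne0$. In characteristic $\ne3$ there is one.
This is clear for $c=0$, and for $c\ne0$ the polynomial is not
$c(\lambda+2/c)^3$, having no linear term.

In characteristic $3$ there is one provided $c\ne0$ and $c^2\ne4$. The cubic
form $c$ is then additive and vanishes on skew elements. It is nonzero, since
the algebra has a nonzero idempotent (see \cite{CEKT13}). So $c\ne0$ on $S^+$.
Also $c^2\ne4q^3$ as forms on $S^+$, because $q$ is not a square. A general $x$
of norm $1$ therefore works.
\end{proof}

\begin{proposition}\label{pr:exc}
Property \textup{(P)} holds in the exceptional types.
\end{proposition}

\begin{proof}
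Identify $\frg\otimes F_s$ with one of the four graded algebras.

In Example \ref{ex:a}, the subgroup $H$ is stable under $\Gamma$ and $\calG$.
So it descends to a group $\mathrm{SU}(R,\sigma)$ with $R$ of degree $3$, and
$\Gamma$ acts on $(R,\sigma)$. Take the $e_i$ given by Proposition
\ref{pr:assoc}. On the natural module and on its dual, $e_i^2$ is $-1$ wherever
$v_i$ is $-1$. Hence the $e_i$ form a frame of $\frg$.

In Example \ref{ex:b}, the centralizer of $\frt$ is defined over $F$ and stable
under $\Gamma$. Its coordinate algebra has dimension one and nonzero product.
The unique nonzero idempotent gives an invariant frame of $\frs\otimes1$, and
hence of $\frg$.

In Example \ref{ex:c}, Lemmas \ref{le:N} and \ref{le:split} lift $\Sigma$ to
$\tilde N$. If $\tilde\varphi=(f,f')$ is the lift of $\varphi$, then
$A\otimes F_s=S^f\otimes S'^{f'}$. Suppose first that $F$ is algebraically
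closed, and choose nonzero idempotents $e\in S^f$ and $e'\in S'^{f'}$. The lift
of $\tau$, if present, induces either an involution on each factor, or an
anti-isomorphism between the factors. Choose $e$ and $e'$ symmetric in the
first case (Lemma \ref{le:idem}), and corresponding to each other in the second.
Then $a_i=e\otimes e'$ satisfies \eqref{eq:frame} and gives an invariant frame.

Now let $F$ be arbitrary. The model $\frg(S,S')$ is defined over $F$, so
$\tilde N\rtimes\calG$ acts semilinearly on it, with kernel $V$. The Galois
action that defines $\frg$ is given by elements $\hat\gamma\in C\rtimes\calG$,
for $\gamma\in\calG$, which commute with $\varphi$. Conjugation by
$\tilde\varphi$ permutes the four lifts of $\hat\gamma$ and fixes exactly one.
By uniqueness, these fixed lifts define a continuous semilinear action of
$\calG$ on the algebra $S^f\times S'^{f'}$. It induces the given action on
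$A\otimes F_s$.

Thus $S^f$ descends to $F$ or, if $\calG$ interchanges the factors, to a
quadratic extension. In the descended algebra take an element $x$ with
$q(x)\ne0$, and put $b_1=b_2=q(x)^{-1}x*x$ and $b_0=b_1*b_2$. These have norm
$1$, and so satisfy \eqref{eq:frame}. If $\calG$ preserves the factors, choose
$b_i'\in S'^{f'}$ in the same way. Otherwise let $b_i'$ be the Galois conjugate
of $b_i$. The elements $a_i=b_i\otimes b_i'$ lie in $A$ and give a frame.

In Example \ref{ex:d} we have $\tilde N\cong V\rtimes\calT(S)$. By Lemma
\ref{le:split}, after changing the identification by an element of $V$, the lift
of $\Sigma$ consists of diagonal pairs. The lifts of the $\hat\gamma$ commute
with $(f,f)$, so they are diagonal too. The above construction, with $e'=e$ and
$b_i'=b_i$, gives a frame of $\frg(S,S)$ fixed by $\kappa$. Its projection to
the ideal of type $\ty E_7$ is the required frame.
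\end{proof}

\section{$A_4$-action on Lie algebras of type $\ty D_4$}

Let $G$ have type $\ty D_4$. Over $F_s$ it has one class of involutions with
centralizer of type $4\ty A_1$. It has three more classes, with centralizer of
type $\ty A_3\ty T_1$, and $\Aut(G)/G=S_3$ permutes them as it does the
$8$-dimensional modules. Accordingly, $\dim A$ is $8$ or $6$.

\begin{example}\label{ex:M}\quad (A $6$-dimensional algebra)

Let $F$ be algebraically closed. The group $S_3$ of diagram automorphisms fixes
a subgroup $\ty G_2$. This contains the subgroup $L=\SL_3$ generated by its long
root subgroups, with normalizer $L.2$. The connected centralizer of $L$ in $G$
is a two-dimensional torus $T'$, the center of the Levi subgroup $T'L$. The
nonzero weights of $T'$ on $\frg$ are $\pm\epsilon_i$, where
$\epsilon_0+\epsilon_1+\epsilon_2=0$. The weight spaces are copies of the
natural module $U$ of $L$ and of $U^*$.

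Since $T'L\not\subseteq\ty G_2$, triality permutes the $\epsilon_i$ cyclically,
and $T'[2]\rtimes S_3=S_4$. The coordinate algebra is $M=U\oplus U^*$. Its
product is $L$-equivariant and respects the weights, and $M*M=M$. After
rescaling, it is given by cross products:
\[
(u,\xi)*(u',\xi')=(\xi\times\xi',\,u\times u').
\]
The involution commutes with $L$, so it is $-1$. This algebra is known from the
theory of color algebras \cite{EM92}.

There are $16$ subsystems $\ty A_2$ in $\Phi$, all conjugate, and
$|\Aut\Phi|=1152$. Hence $[N:T'L]=12$. So $N$ is generated by $T'$, $L.2$ and
$S_3$, and $N/T'=\Aut(L)\times S_3$.\qed
\end{example}

\begin{proposition}\label{pr:D4}
Let $G$ have type $\ty D_4$.
\begin{enumerate}
\item[(i)] If $\varphi$ is inner, that is, $\varphi\in G(F)$, then
\textup{(P)} holds.
\item[(ii)] Let $\varphi$ be outer and $\dim A=8$. If $\frt\oplus\frg_0$ has an
ideal of dimension $3$, then \textup{(P)} holds. Otherwise there is no frame.
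\item[(iii)] Let $\varphi$ be outer and $\dim A=6$. Then there is no frame. If
$F$ is algebraically closed, $A$ is a twist of $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $\dim A=6$ and $\varphi$ is inner. Then $\Gamma$ and $\calG$ preserve
the class of $v_0$, whose stabilizer in the split automorphism group is
$\mathrm{PGO}_8$. So $\frg$ consists of the skew elements of an algebra of
degree $8$ with orthogonal involution, on which $\Gamma$ acts. Proposition
\ref{pr:assoc} applies.

\smallskip

Suppose $\dim A=6$ and $\varphi$ is outer. Then the $v_i$ lie in three different
$G$-classes, and Proposition \ref{pr:frame}(ii) excludes a frame. Let $F$ be
algebraically closed. Represent $v_0$ by $(-1,1)$ and $v_1$ by $(s,h)$ in
$\mathrm O_2\times\mathrm O_6$. We have $\dim\frt=10$. If $s$ were a reflection,
then $h^2=1$ and $\frt$ would be the fixed algebra of $h$ in $\mathfrak{so}_6$.
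So $\pm h$ would be a reflection, and $v_1$ would be conjugate to $v_0$.
Therefore $V$ lies in a maximal torus, and $C^\circ$ has $6$ roots, all in a
system $\ty A_3$. It is a Levi subgroup of type $\ty A_2$, and $V$ is the
$2$-torsion of its center. So $V$ is as in Example \ref{ex:M}.

The action now gives a homomorphism $\bar\psi:\Sigma\to\Aut(L)$. Write
$\varphi=t\varphi_0m$, with $t\in T'$, $m\in L$ and $\varphi_0$ the diagram
automorphism. Then $1=\varphi^3=m^3$. If $\Gamma=S_4$, lift $\bar\psi(\tau)$ to
$y\in L.2$ with $y^2=1$. The involution $x\mapsto yx^{-1}y$ of the coset $mZ(L)$
has a fixed point, since the coset has odd cardinality. So in both cases
$\bar\psi$ lifts to $\psi:\Sigma\to L.2\subseteq\Aut(M)$. The action twisted by
$\psi$ agrees with the given one modulo $T'$, and is conjugate to it by Lemma
\ref{le:split}. This proves (iii).

\smallskip

Suppose $\dim A=8$. Over $F_s$, the involution $v_1$ of
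$\frt\oplus\frg_0\cong\mathfrak{sl}_2^{\,4}$ has a fixed algebra of dimension
$4$, which must be a Cartan subalgebra. So $T=C^\circ$ is a maximal torus,
defined over $F$ and containing $V$. Say that a root has \emph{color} $i$ if its
root space lies in $\frg_i$. Roots of the same color are proportional or
orthogonal, so the color classes are the three subsystems $4\ty A_1$. In
particular, $V$ is the only four-group in $T$ on which no root is trivial.

Let $\Psi$ be any of the $16$ subsystems $\ty A_2$. It contains one pair of roots
of each color. Define $H$ and $T'$ as in Example \ref{ex:a}. No root is trivial
on $T'[2]$, so $T'[2]=V$. As in Proposition \ref{pr:exc}, property (P) follows
once some $\Psi$ is stable under $\Gamma$ and $\calG$.

The group $\Aut\Phi=W(\ty F_4)$ has three classes of elements of order $3$. One
lies in $W$, and $1-w$ has rank $2$ for $w$ in it. Another contains the diagram
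automorphisms, which preserve the colors. The elements of the third satisfy
$1+w+w^2=0$. Let $w$ be the image of $\varphi$. As $16\equiv1\pmod3$, it
stabilizes some $\Psi$. If $\varphi$ is inner, this $\Psi$ spans the image of
$1-w$ and so is unique. This completes the proof of (i).

If $\varphi$ is outer, then $1+w+w^2=0$. The $w$-stable subsystems are then the
sets $\pm\{\alpha,w\alpha,w^2\alpha\}$. They correspond to the four pairs
$\pm\alpha$ of color $0$, that is, to the four simple ideals of
$(\frt\oplus\frg_0)\otimes F_s$. An ideal of dimension $3$ over $F$ thus gives a
subsystem stable under $A_4$ and $\calG$, and hence a frame.

For invariance under $S_4$ over an algebraically closed field, we need $\tau$ to
fix one of the four pairs. The elements of $W$ preserving color $0$ permute the
pairs evenly, while diagram automorphisms fix one pair and permute the other
three. Since $\tau$ maps to a transposition in $\Aut(G)/G$, it induces an odd
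involution of the four pairs. So it fixes two of them.

Conversely, take a frame. Over $F_s$, write $e_0=x_1+\dots+x_4$ in
$\mathfrak{sl}_2^{\,4}$, acting on
$\frg_1\oplus\frg_2\cong(F_s^2)^{\otimes4}$. Each $x_k^2$ is a scalar, so
$\sum_{k<l}x_kx_l$ is a scalar too. The $x_k$ are traceless and act on different
tensor factors, so only one of them is nonzero. The simple ideal containing
$e_0$ is then defined over $F$.
\end{proof}

\begin{example}\label{ex:arith}\quad (An $8$-dimensional algebra with no frame)

Start over an algebraically closed field $k$. The group $\Delta\cong S_3$ of
diagram automorphisms centralizes a subgroup $H=\SL_3$. Twisting the action of
$S_4\subset H$ by $\Delta$ gives an action with $\dim A=8$ and $\varphi$ outer.
Let $D$ be the centralizer of $A_4$ in $\Aut(G)(k)$. It is finite, since
$T^\varphi$ is. By Lemma \ref{le:split}, every color preserving element of $W$
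that commutes with $w$ lifts to $D$.

The color preserving subgroup of $W$ has order $32$. It is transitive on the
$16$ subsystems, because $W(\Psi)$ induces all permutations of the colors. By
Glauberman's lemma on coprime actions, the centralizer of $w$ in it is
transitive on the four $w$-stable subsystems. So $D$ permutes the four simple
ideals of $\frt\oplus\frg_0$ transitively.

Take a Galois extension $F'/F$ with group $D$ and $k\subseteq F$, for instance
$F'=k(x_d:d\in D)$. Then $A_4$ acts on the $F$-form $(\frg\otimes_kF')^D$, and
in this form $\frt\oplus\frg_0$ is simple of dimension $12$. Hence it has no
frame.\qed
\end{example}

\section{Simple normal STA's and LRTA's}

\begin{theorem}\label{th:main}
Let $A_4$ act faithfully on a central simple Lie algebra $\frg$ over $F$, with
coordinate algebra $A$. If the action is of Chevalley type, then
$\frg\cong\frg(B)$ as graded algebras, for a structurable $F$-algebra $B$, if
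and only if neither of the following holds:
\begin{enumerate}
\item[(a)] $\frg$ has type $\ty D_4$, $\varphi$ is outer and $\dim A=6$;
\item[(b)] $\frg$ has type $\ty D_4$, $\varphi$ is outer, $\dim A=8$, and
$\frt\oplus\frg_0$ has no ideal of dimension $3$.
\end{enumerate}
Both cases occur in every characteristic $\ne2$. If the action is not of
Chevalley type and the characteristic is not $3$, there is no such $B$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{pr:frame}(i) with Corollary \ref{co:series} and
Propositions \ref{pr:exc} and \ref{pr:D4}. The two cases occur by Examples
\ref{ex:M} and \ref{ex:arith}. The last assertion follows from Proposition
\ref{pr:frame}(ii) and Stavrova's theorem \cite[Theorem 1.1]{Sta17}: in
characteristic $\ne2,3$, a central simple Lie algebra with a nontrivial
$5$-grading is of Chevalley type.
\end{proof}

Case (b) does not occur over an algebraically closed field. So the same
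results, with Proposition \ref{pr:frame}(iii), give:

\begin{theorem}\label{th:twist}
Let $F$ be algebraically closed. The coordinate algebra of a faithful action of
$A_4$ or $S_4$ of Chevalley type is either a twist of a structurable algebra or
a twist of $M$, and not both.\qed
\end{theorem}

\begin{remark*}
In Theorem \ref{th:main} it is not enough for $\varphi$ to exist over $F_s$. The
grading of $\mathfrak{sl}_2(\mathbb R)$ by Pauli matrices has no frame, since a
frame would span $\mathfrak{su}_2$. Theorem \ref{th:twist} fails over general
fields, since there are Okubo algebras without nonzero idempotents.
\end{remark*}

\begin{corollary}
Let $G$ be an adjoint absolutely simple group over a field $F$ of characteristic
$\ne2,3$. The following are equivalent: $G(F)$ contains $A_4$; $G(F)$ contains
$S_4$; $[\Lie G,\Lie G]\cong\frg(B)$ for a structurable $F$-algebra $B$.
\end{corollary}

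\begin{proof}
The first condition implies the third by Theorem \ref{th:main}. The third
implies the second by Proposition \ref{pr:frame}(ii).
\end{proof}

One more construction is needed when $\frg(A)$ is not simple. Let $\frh$ be a
graded-simple $\bZ_2\times\bZ_2$-graded Lie algebra whose components
$\frh_0,\frh_1,\frh_2$ are nonzero. Define $A(\frh)$ to be
$\frh_0\oplus\frh_1\oplus\frh_2$, where for $x\in\frh_i$ and $y\in\frh_j$ the
product $x*y$ is $[x,y]$ if $j=i+1$, and $0$ otherwise.

\begin{corollary}\label{co:simple}
Over an algebraically closed field of characteristic $0$, the simple normal
STA's are the following:
\begin{enumerate}
\item[(i)] the twists of simple structurable algebras;
\item[(ii)] the twists of $M$;
\item[(iii)] the twists of simple Lie algebras, regarded as LRTA's with
$\bar x=-x$;
\item[(iv)] the algebras $A(\frh)$.
\end{enumerate}
The simple normal LRTA's, written with the product $*$, are the twists in
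\textup{(i)--(iii)} with $\Sigma=S_3$; the algebras $A(\frh)$ with involution
$-\tau$, where $\tau$ is an automorphism of $\frh$ of order $2$ that preserves
$\frh_0$ and interchanges $\frh_1$ and $\frh_2$; and the algebras
$A\times A^{\mathrm{op}}$ with the exchange involution, for $A$ in the list.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.16]{EO07} and the remark after it, an STA with $A*A\ne0$ is
simple exactly when $\frg=\frg(A)$ is a direct sum of simple ideals permuted
transitively by $A_4$. Up to conjugacy, the stabilizer of a simple ideal $\frs$
is $A_4$, $\langle\varphi\rangle$ or a subgroup of $V$.

The first case gives (i) and (ii), by Theorem \ref{th:twist} and because
$\frg(B)$ is simple if and only if $B$ is (\cite[\S5]{All79},
\cite[\S4]{EO07}). In the second case $\frg=\frs\otimes F^4$, with the
permutation action twisted by $\varphi|_\frs$. This gives (iii), by
\cite[Example 3.4]{EO07}. In the third case
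$\frg=\frh\oplus\varphi(\frh)\oplus\varphi^2(\frh)$, where
$\frh=\sum_{v\in V}v(\frs)$. The maps $\varphi^{-i}:\frh_i\to\frg_0$ identify
$A(\frh)$ with $A$.

A simple LRTA is either simple as an STA, or the sum of two simple ideals
interchanged by the involution. In the former case apply the same argument to
$S_4$. In (iii), $\tau$ preserves the unique $\varphi$-stable simple ideal. In
(iv), it preserves one of the three ideals $\varphi^i(\frh)$, which we take as
$\frh$.
\end{proof}

\section{Conjugacy classes of actions}

In this section $F$ is algebraically closed of characteristic $\ne2,3$. Actions
that come from an associative algebra with involution are a matter of
projective representations of $\Gamma$, and will not be listed. The remaining
ones are counted here. The column $\ty G_2$ agrees with \cite{KLO22}.

\begin{theorem}\label{th:count}
The number of $\Aut\frg$-conjugacy classes of faithful actions of $\Gamma$ on
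$\frg$ is as follows.
\[
\begin{array}{c|cccccc}
 &\ty G_2&\ty F_4&\ty E_6&\ty E_7&\ty E_8&\ty D_4,\ \varphi\text{ outer}\\ \hline
A_4&1&4&6&12&7&3\\
S_4&2&8&21&32&22&6
\end{array}
\]
These are also the numbers of isomorphism classes of the corresponding simple
STA's and LRTA's.
\end{theorem}

\begin{proof}
For each grading, we count the splittings $\Sigma\to N$ up to conjugacy by $C$.
The outcome is below, where $m/n$ means $m$ classes for $A_4$ and $n$ for $S_4$.
\[
\begin{array}{l|ccccc}
 &\ty G_2&\ty F_4&\ty E_6&\ty E_7&\ty E_8\\ \hline
\text{Example \ref{ex:a}}&1/2&2/5&4/15&4/16&4/14\\
\text{Example \ref{ex:b}}&&&&4/7&\\
\text{Example \ref{ex:c}}&&2/3&2/6&2/6&3/8\\
\text{Example \ref{ex:d}}&&&&2/3&
\end{array}
\]

\emph{Examples \ref{ex:c} and \ref{ex:d}.}
By Lemmas \ref{le:split} and \ref{le:N}, we may count splittings in $\tilde N$,
and so symmetric composition algebras. There is one para-Hurwitz algebra in each
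dimension $1,2,4,8$, with automorphism group $1,S_3,\PGL_2,\ty G_2$. There is
also the Okubo algebra on the traceless $3\times3$ matrices, with automorphism
group $\PGL_3$ \cite[\S34]{KMRT98}, \cite{CEKT13}.

An involution of a para-Hurwitz algebra is the standard one composed with an
automorphism of order at most $2$. This gives $1,2,2,2$ classes. The involutions
of the Okubo algebra are all conjugate to transposition. So the counts are $1/1$,
$1/2$, $1/2$, $2/3$ in dimensions $1,2,4,8$. This settles Example \ref{ex:d} and,
by taking products, Example \ref{ex:c} for $\dim S'<8$. For $\ty E_8$ the pairs
are unordered, giving $3/6$. There are two more $S_4$-actions, in which $\tau$
interchanges the factors.

\smallskip

\emph{Example \ref{ex:b}.}
We count homomorphisms $\Sigma\to\Aut(J)=\ty F_4$. Kac coordinates give $4$
classes of elements with $x^3=1$. A homomorphism from $S_3$ is a pair $(x,t)$
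with $x^3=t^2=1$ and $t(x)=x^{-1}$, where $t$ acts by conjugation. Then
$x=y\,t(y)^{-1}$ for $y=x^2$.

We use the following theorem of Richardson \cite{Ric82}. Let $t$ be an involution
of a connected reductive group, $T_t$ a maximal torus among those inverted by
$t$, and $W_t$ the Weyl group of the restricted root system. Then the semisimple
elements $y\,t(y)^{-1}$, up to conjugacy by the connected fixed group of $t$, are
parametrized by $T_t/W_t$.

For $\ty F_4$ and $\ty E_6$, the full centralizer of $t$ in the automorphism
group induces $\pm W_t$ on $T_t$. Indeed, $t$ acts as $-1$, and $\pm W_t$ is the
whole automorphism group of each restricted system that occurs. So the pairs
with given $t$ correspond to $T_t[3]/\pm W_t$. For $\ty F_4$, either $t=1$ or the
restricted system is $\ty{BC}_1$ or $\ty F_4$. This gives $1+2+4=7$ classes.

\smallskip

\emph{Example \ref{ex:a}.}
Here $N/T'=\bar C\times S_3$, with $\bar C=C/T'$. The stabilizer of $\Psi$ in
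$\Aut\Phi$ is generated by $W(\Psi)$, the Weyl group of $L$, the element $-1$
and, for $\ty E_6$, an element interchanging the factors of $L$. Hence $\bar C$
is $\bZ_2$ for $\ty G_2$. For $\ty F_4,\ty E_7,\ty E_8$ it is $\Aut(L)$, where $L$
is $\SL_3$, $\SL_6/\mu_2$ or simply connected $\ty E_6$. For $\ty E_6$ we have
$L=(\SL_3\times\SL_3)/\mu_3$, with $\mu_3$ diagonal, and
$\bar C=\PGL_3^2\rtimes\langle s,d\rangle$. Here $s$ interchanges the factors and
$d$ is the inverse transpose on both.

For $x\in L/Z(L)$ with $x^3=1$, let $\chi(x)\in Z(L)$ be the cube of any lift
$m\in L$. Call $x$ \emph{admissible} if $\chi(x)=1$. If $\varphi_0\in H$ is the
permutation matrix of $\varphi$, then $(\varphi_0m)^3=\chi(x)$. By Lemma
\ref{le:split}, the classes to be counted are those of homomorphisms
$\Sigma\to\bar C$ in which the image $x$ of $\varphi$ is admissible. Let $t$ be
the image of $\tau$. If $t$ is inner, admissibility is automatic, since
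$\chi(x)=\chi(x)^{-1}$. For $\ty G_2$ the count is $1/2$.

For $\ty F_4$ and $\ty E_7$, put $n=3$ and $n=6$. An admissible $x$ is determined
by the unordered eigenvalue multiplicities of a lift to $\SL_n$ with cube $1$.
These are congruent to each other modulo $3$, so they are
\[
(3,0,0),\ (1,1,1);\qquad (6,0,0),\ (3,3,0),\ (4,1,1),\ (2,2,2).
\]
Pairs with $t$ inner correspond to $n$-dimensional representations of $S_3$, up to
tensoring with the sign. There are $3$ and $10$ of these. An outer $t$ is given by
a symmetric or alternating form, and it inverts $x$ exactly when the eigenspaces
of $x$ are mutually orthogonal. Each triple above admits one symmetric form up to
equivalence, and the two triples with even entries also admit an alternating one.
The totals are $3+2=5$ and $10+4+2=16$.

For $\ty E_6$, note that $\PGL_3$ has four classes with $x^3=1$, represented by
$1$, $r$, $z$ and $z^{-1}$, where $\chi(r)=1\ne\chi(z)$. A pair $(x_1,x_2)$ is
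admissible when $\chi(x_1)=\chi(x_2)$. Up to $\bar C$ this leaves
$(1,1),(1,r),(r,r),(z,z)$. For $S_3$ there are four cosets to consider.
\begin{itemize}
\item Inner $t$: unordered pairs of the $3$ homomorphisms $S_3\to\PGL_3$, giving
$6$ classes.
\item The coset of $d$: one class for each admissible element, giving $4$.
\item The coset of $s$: we may take $t=s$ and $x=(x_1,x_1^{-1})$. Then $x_1$ is
conjugate to $1$ or $r$, giving $2$.
\item The coset of $sd$: we may take $t=sd$ and $x=(x_1,x_1^{\mathrm T})$, which
is always admissible. As $d$ fuses $z$ with $z^{-1}$, this gives $3$.
\end{itemize}
The total is $15$.

For $\ty E_8$, Kac coordinates give six classes with $x^3=1$ in
$\Aut(\ty E_6)$. Those with centralizers $\ty E_6$, $\ty A_5\ty T_1$,
$\ty D_4\ty T_2$ and $3\ty A_2$ come from the coroot lattice, and so are
admissible. Those with centralizers $\ty D_5\ty T_1$ and $\ty A_4\ty A_1\ty T_1$
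are not. The case $t=1$ gives one pair. The two inner involutions have restricted
systems $\ty{BC}_2$ and $\ty F_4$, with $3$ and $4$ orbits on $T_t[3]$. One outer
involution inverts a maximal torus and gives $4$ admissible orbits. For the other,
the restricted system is $\ty A_2$, and $T_t$ is the center of a Levi subgroup
$\ty D_4\ty T_2$. Its three orbits have centralizers $\ty E_6$, $\ty D_4\ty T_2$
and $\ty D_5\ty T_1$, so $2$ are admissible. The total is $1+3+4+4+2=14$.

\smallskip

\emph{Type $\ty D_4$ with $\varphi$ outer.}
If $\dim A=6$, then $N/T'=\Aut(\SL_3)\times S_3$. The count is $2/5$, as for
$\ty F_4$ above.

If $\dim A=8$, choose a $\Sigma$-stable subsystem $\Psi$, and let
$\alpha\in\Psi$ have color $0$. For $\Gamma=S_4$ we can arrange
$\tau\alpha=-\alpha$. Indeed, $\tau$ interchanges the eigenspaces of $w$ and so has
trace $0$; it therefore acts with opposite signs on the two pairs of color $0$ that
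it fixes. The stabilizer of $\Psi$ in $\Aut\Phi$ is
$W(\Psi)\times\Delta\times\{\pm1\}$. The projection of $\Sigma$ to the first factor
is dictated by the colors. Its projection to $\Delta$ is injective, and that to
$\{\pm1\}$ is trivial. The color preserving subgroup of $\Aut\Phi$ contains
$\Delta$ and is transitive on the subsystems. So $\Sigma\to\Aut\Phi$ is unique up to
conjugacy by this subgroup. Lemma \ref{le:split} leaves at most one class of actions,
and Example \ref{ex:arith} provides it. The total is $3/6$.
\end{proof}

\end{document}
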